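\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\mc}{\mathcal}
\newcommand{\herm}{^{\mathsf{H}}}
\newcommand{\Ld}{L_{\partial}}
\newcommand{\Lh}{L\herm_{\partial}}
\newcommand{\Pd}{P_{\partial}}
\newcommand{\HL}{H(\Ld,\Omega)}
\newcommand{\HLh}[1][]{H_{#1}(\Lh,\Omega)}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\XH}{\mathcal{X}_{\Ham}}
\newcommand{\Bp}{\mathcal{B}_{+}}
\newcommand{\Bz}{\mathcal{B}_{0}}
\newcommand{\Bm}{\mathcal{B}_{-}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\id}{\mathrm{I}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rot}{rot}
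\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of well-posedness for port-Hamiltonian systems]{A short proof of well-posedness for port-Hamiltonian systems on multidimensional spatial domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study first order port-Hamiltonian systems on open sets with bounded Lipschitz boundary. Skrepek showed that such a system has a boundary triple, and that a large class of boundary conditions posed in $L^2$ of the boundary leads to contraction semigroups. We give a short proof of both results under the original hypotheses. The boundary space is an orthogonal complement, and its relation to $L^2$ is read off from Green's formula. The resolvent equation and the boundary condition are then solved together by the Riesz representation theorem. The same step yields scattering energy preserving boundary control systems.
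\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to give a short proof of Skrepek's well-posedness result \cite{Sk} for the equation
\begin{equation}\label{eq:pde}
  \frac{\partial}{\partial t}x
  =\sum_{i=1}^{n}\frac{\partial}{\partial\zeta_i}
  \begin{bmatrix}0&L_i\\ L_i\herm&0\end{bmatrix}\Ham x+P_0\Ham x,
  \qquad x(0)=x_0,
\end{equation}
on an open set $\Omega\subseteq\R^n$ with bounded Lipschitz boundary. Here the $L_i$ are arbitrary matrices of equal size, $P_0$ is skew-Hermitian and $\Ham$ is the Hamiltonian density.

The result has two parts. First, the spatial operator has a boundary triple whose boundary space belongs to a quasi Gelfand triple with an $L^2$ pivot space \cite[Proposition~5.14, Theorems~6.3 and~6.5]{Sk}. Second, three conditions on a boundary condition in the pivot space guarantee a contraction semigroup \cite[Theorem~6.8]{Sk}. This extends the work of Kurula and Zwart \cite{KZ} on the wave equation. The original proof builds on a covering by star-shaped sets, completions of quotient spaces, a structure theory of quasi Gelfand triples, and the description of extensions and their adjoints by linear relations. We use none of these.

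Our strategy is to treat the resolvent equation and the boundary condition as a single operator $F$, whose adjoint can be written down explicitly. Each of the three conditions is then used once. One makes $F$ closed, one gives an estimate for $F^*$ and hence a solution, and one gives dissipativity (Theorem~\ref{th:main}). The argument also solves inhomogeneous boundary conditions, so boundary control needs no further theory. All that has to be known about the pivot space follows from the identity~\eqref{eq:pivot}.

Several ingredients are borrowed. Obtaining solutions from an estimate for the adjoint problem is the method of Friedrichs \cite{Fr}, see also \cite{LP}, and the positivity condition enters through an adjoint in \cite{KZ,Sk} as well. The boundary space we use is the abstract boundary data space of Picard, Trostorff and Waurick \cite{PTW}, and Lemma~\ref{le:N} is essentially theirs. Picard and Trostorff \cite{PT} give a short description of all m-accretive realizations in terms of these spaces. They pass to $L^2(\partial\Omega)$ for the gradient, where the trace is bounded. For general $L_i$ it need not be.

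Unbounded $L^2$ traces are handled as closed operators in \cite{SW,PSTW}, for scattering systems and for impedance type conditions. Eller and Karabash \cite{EK} describe all m-dissipative conditions for Maxwell's equations, using the trace theory of $\rot$. The contribution of this note is a direct route to the general statements of \cite{Sk}. The statements themselves are not new.

\section{Boundary Triple}

This section fixes conventions and records the two properties of boundary triples that we need. All spaces are over $\K\in\{\R,\mathbb{C}\}$, and inner products are linear in the first argument. We freely use that $T^{**}=T$ for a closed, densely defined operator between Hilbert spaces. We also use the Lumer--Phillips theorem \cite[Theorem~II.3.15]{EN}: a densely defined operator $A$ generates a contraction semigroup if and only if $A$ is dissipative and $\id-A$ is onto.

\begin{definition}
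Let $A_0\subseteq-A_0^*$ be a closed, densely defined operator on a Hilbert space $X$. A Hilbert space $\mc B$ and linear maps $B_1,B_2\colon\dom A_0^*\to\mc B$ form a \emph{boundary triple} for $A_0^*$ if $B:=(B_1,B_2)$ maps onto $\mc B\times\mc B$ and
\begin{equation}\label{eq:triple}
  \ip{A_0^*x,y}+\ip{x,A_0^*y}=\ip{B_1x,B_2y}+\ip{B_2x,B_1y}
  \quad\text{for all } x,y\in\dom A_0^*.
\end{equation}
\end{definition}

\begin{lemma}\label{le:triple}
We have $\ker B=\dom A_0$. If $x_j\to x$ and $A_0^*x_j\to A_0^*x$, then $Bx_j\to Bx$ weakly.
\end{lemma}

\begin{proof}
As $y$ varies, the right side of \eqref{eq:triple} is the inner product of $Bx$ with an arbitrary element of $\mc B\times\mc B$. This gives the second claim. It also shows that $Bx=0$ if and only if the left side vanishes for all $y$, that is, if and only if $x\in\dom A_0^{**}=\dom A_0$.
\end{proof}

\section{Differential Operators}

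We need two analytic facts about the operators in \eqref{eq:pde}, namely Green's formula and a density lemma.

\begin{assumption}
Throughout, $\Omega\subseteq\R^n$ is open, $\partial\Omega$ is bounded and Lipschitz, and $L_1,\dots,L_n\in\K^{m_1\times m_2}$.
\end{assumption}

We write $\mc D(O)$ for the test functions on an open set $O$, $\nu$ for the outer unit normal and $\gamma_0\colon H^1(\Omega)\to L^2(\partial\Omega)$ for the trace.

\begin{definition}
Let $\Ld:=\sum_i\partial_iL_i$ and $\Lh:=\sum_i\partial_iL_i\herm$ act on distributions, and let $L_\nu:=\sum_i\nu_iL_i$. The spaces
\begin{align*}
  \HL&:=\{f\in L^2(\Omega)^{m_2}:\Ld f\in L^2(\Omega)^{m_1}\},\\
  \HLh&:=\{g\in L^2(\Omega)^{m_1}:\Lh g\in L^2(\Omega)^{m_2}\}
\end{align*}
carry their graph inner products. The closure of $\mc D(\Omega)^{m_1}$ in $\HLh$ is denoted by $\HLh[0]$. On $\HL\times\HLh$ we define the bounded sesquilinear form
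\[
  b(f,g):=\ip{\Ld f,g}_{L^2}+\ip{f,\Lh g}_{L^2}.
\]
\end{definition}

These are Hilbert spaces, because differentiation of distributions is continuous. By the definition of the distributional derivative, $b(f,g)=0$ if $g$ is a test function, and hence if $g\in\HLh[0]$. The divergence theorem (\cite[Theorem~1.5.3.1]{Gr}, after a cut-off if $\Omega$ is unbounded) gives Green's formula
\begin{equation}\label{eq:green}
  b(f,g)=\ip{L_\nu\gamma_0f,\gamma_0g}_{L^2(\partial\Omega)}
  \quad\text{for } f\in H^1(\Omega)^{m_2},\ g\in H^1(\Omega)^{m_1}.
\end{equation}

The next proof is the classical one-sided mollification.

\begin{lemma}\label{le:dense}
$H^1(\Omega)^{m_2}$ is dense in $\HL$, and $H^1(\Omega)^{m_1}$ is dense in $\HLh$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\Ld$. Locally $\Omega$ lies on one side of a Lipschitz graph. Taking small balls inside narrow cones that point to this side, we find open sets $O_1,\dots,O_r$ covering $\partial\Omega$ and open balls $U_1,\dots,U_r$ with
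\begin{equation}\label{eq:cone}
  \zeta+\varepsilon U_j\subseteq\Omega
  \quad\text{for } \zeta\in O_j\cap\Omega,\ 0<\varepsilon<1.
\end{equation}
Choose $\alpha_j\in\mc D(O_j)$ whose sum is $1$ near $\partial\Omega$, and put $\alpha_0:=1-\sum_{j\ge1}\alpha_j$. For small $\delta>0$ the support of $\alpha_0$ lies in $O_0:=\{\dist(\cdot,\partial\Omega)>\delta\}$, and \eqref{eq:cone} holds for $j=0$ with $U_0:=\{\abs{\eta}<\delta\}$.

Take $\rho_j\in\mc D(U_j)$ with integral $1$. For $h\in L^2(\Omega)$ set
\[
  (J_{j,\varepsilon}h)(\zeta):=\int_\Omega\varepsilon^{-n}\rho_j\Big(\frac{\xi-\zeta}{\varepsilon}\Big)h(\xi)\,\mathrm{d}\xi .
\]
Then $J_{j,\varepsilon}h\in H^1(\Omega)$ and $J_{j,\varepsilon}h\to h$ in $L^2(\Omega)$ as $\varepsilon\to0$. For $\zeta\in O_j\cap\Omega$ the kernel is a test function on $\Omega$ by \eqref{eq:cone}. So every $f\in\HL$ satisfies $\Ld J_{j,\varepsilon}f=J_{j,\varepsilon}\Ld f$ on $O_j\cap\Omega$. The $H^1$ functions $f_\varepsilon:=\sum_{j=0}^r\alpha_jJ_{j,\varepsilon}f$ converge to $f$ in $L^2$, and since $\sum_j\partial_i\alpha_j=0$,
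\[
  \Ld f_\varepsilon=\sum_j\alpha_jJ_{j,\varepsilon}\Ld f+\sum_{i,j}(\partial_i\alpha_j)L_iJ_{j,\varepsilon}f\to\Ld f
  \quad\text{in } L^2. \qedhere
\]
\end{proof}

\section{Quasi Gelfand Triples}

From this subject we need only the definition, which we state in terms of the embedding operator. The notion also appears in \cite{CG}.

\begin{definition}\label{def:qgt}
Let $\Bp,\Bz$ be Hilbert spaces and let $\iota\colon\dom\iota\subseteq\Bp\to\Bz$ be closed and injective, with dense domain and dense range. Let $\Bm$ be the antidual of $\Bp$ and $\Psi\colon\Bm\to\Bp$ the Riesz isomorphism. We call $(\Bp,\Bz,\Bm)$ a \emph{quasi Gelfand triple} with \emph{pivot space} $\Bz$.
\end{definition}

The adjoint $\iota^*$ is then also injective with dense range. One identifies $\phi\in\dom\iota$ with $\iota\phi$, and $q\in\dom\iota^*$ with the functional $\ip{\iota^*q,\cdot}_{\Bp}$. Thus
\begin{equation}\label{eq:dictionary}
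  \Bp\cap\Bz=\dom\iota,\qquad \Bm\cap\Bz=\dom\iota^*,\qquad \Psi q=\iota^*q.
\end{equation}

\begin{remark}
This is the notion of \cite[Section~4]{Sk}. There $\Bp$ is the completion of a dense subspace of $\Bz$ in a second inner product, and the identity map of this subspace is required to have an injective operator as its closure. That closure is $\iota$. The space $\Bm$ is obtained by completing the set of $q\in\Bz$ for which $\sup_\phi\abs{\ip{q,\iota\phi}}/\norm{\phi}_{\Bp}$ is finite. By the definition of the adjoint, this set is $\dom\iota^*$ and the supremum is $\norm{\iota^*q}_{\Bp}$. As $\ran\iota^*$ is dense, the completion is the antidual of $\Bp$.
\end{remark}

\section{Boundary Spaces}

We now construct the boundary space and connect it with $L^2(\partial\Omega)$. Let $\Gamma_0,\Gamma_1$ be disjoint, relatively open subsets of $\partial\Omega$ whose union has full surface measure. The choice $\Gamma_0=\emptyset$, $\Gamma_1=\partial\Omega$ is allowed.

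For $\Gamma\subseteq\partial\Omega$ let $L^2_\pi(\Gamma)$ be the closure of $\ind_\Gamma L_\nu L^2(\partial\Omega)^{m_2}$ in $L^2(\partial\Omega)^{m_1}$, and let $P_\Gamma$ be the orthogonal projection onto it. Put $\pi^\Gamma g:=P_\Gamma\gamma_0g$ for $g\in H^1(\Omega)^{m_1}$.

\begin{definition}
Let $\mc C:=\ker\pi^{\Gamma_0}\subseteq H^1(\Omega)^{m_1}$ and let $\HLh[\Gamma_0]$ be its closure in $\HLh$. Let $Q$ be the orthogonal projection of $\HLh$ onto $\HLh[0]^\perp$. The \emph{boundary space} is
\[
  \V:=\HLh[\Gamma_0]\ominus\HLh[0]=Q\HLh[\Gamma_0].
\]
The bounded operator $N\colon\HL\to\V$ is defined by $\ip{Nf,h}_{\V}=b(f,h)$ for all $h\in\V$.
\end{definition}

Since $b(f,\cdot)$ vanishes on $\HLh[0]$, we have
\begin{equation}\label{eq:NQ}
  b(f,g)=\ip{Nf,Qg}_{\V}\quad\text{for } f\in\HL,\ g\in\HLh[\Gamma_0].
\end{equation}

\begin{lemma}\label{le:N}
$N$ is onto. A function $g\in\HLh$ lies in $\HLh[0]$ if and only if $b(\cdot,g)=0$.
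\end{lemma}

\begin{proof}
Let $h\in\HLh[0]^\perp$. Orthogonality to the test functions means $\Ld\Lh h=h$. So $f:=\Lh h$ belongs to $\HL$, and $b(f,\cdot)=\ip{h,\cdot}_{\HLh}$. For $h\in\V$ this gives $Nf=h$. For $h=Qg$ it gives $b(f,g)=\norm{Qg}^2$, so $b(\cdot,g)=0$ forces $g\in\HLh[0]$. The converse was noted before \eqref{eq:green}.
\end{proof}

\begin{proposition}\label{pr:pivot}
The closure of $\{(Qg,\pi^{\Gamma_1}g):g\in\mc C\}$ in $\V\times L^2_\pi(\Gamma_1)$ is the graph of an operator $\iota$ that makes $(\V,L^2_\pi(\Gamma_1),\V')$ a quasi Gelfand triple. Moreover, $\iota^*(\ind_{\Gamma_1}L_\nu\gamma_0f)=Nf$ for $f\in H^1(\Omega)^{m_2}$.
\end{proposition}

\begin{proof}
By \eqref{eq:green}, \eqref{eq:NQ} and continuity, every $(\phi,p)$ in the closure satisfies
\begin{equation}\label{eq:pivot}
  \ip{Nf,\phi}_{\V}=\ip{\ind_{\Gamma_1}L_\nu\gamma_0f,p}_{L^2(\partial\Omega)}
  \quad\text{for all } f\in H^1(\Omega)^{m_2}.
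\end{equation}
The vectors $Nf$ occurring here are dense in $\V$ by Lemmas~\ref{le:dense} and~\ref{le:N}. Let $\mc T$ be the space of test functions on the open set $\R^n\setminus(\partial\Omega\setminus\Gamma_1)$. Their traces are dense in $L^2(\Gamma_1)$, as surface measure is a Radon measure. Hence the vectors $\ind_{\Gamma_1}L_\nu\gamma_0f$ are dense in $L^2_\pi(\Gamma_1)$.

Now \eqref{eq:pivot} shows that $\phi=0$ if and only if $p=0$. So the closure is the graph of an injective operator $\iota$. Its domain contains the dense set $Q\mc C$. Its range is dense because $\mc C$ contains the restrictions to $\Omega$ of the elements of $\mc T^{m_1}$. The formula for $\iota^*$ is \eqref{eq:pivot}.
\end{proof}

\begin{remark}\label{re:same}
These are the spaces and traces of \cite[Section~5]{Sk}. There $\ran\pi^\Gamma$ is completed in the norm $\norm{\pi^\Gamma g}:=\dist(g,\ker\pi^\Gamma)$, with the distance taken in $\HLh$, and $\pi^\Gamma$ is extended by continuity. The kernel of the extension of $\pi^{\Gamma_0}$ is therefore the closure of $\mc C$, our $\HLh[\Gamma_0]$.

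Proposition~\ref{pr:pivot} with $\Gamma_0=\emptyset$ shows that $\ker\pi^{\partial\Omega}=H^1(\Omega)^{m_1}\cap\HLh[0]$. This set is dense in $\HLh[0]$, so $\norm{\pi^{\partial\Omega}g}=\norm{Qg}$. Hence $\pi^{\partial\Omega}g\mapsto Qg$ extends to a unitary map, which turns the extended trace $\pi_L$ of \cite{Sk} into $Q$ and the space $\V_{L,\Gamma_1}$ into $\V$. By the formula for $\iota^*$, the continuous extension of $\ind_{\Gamma_1}L_\nu\gamma_0$ is $\Psi^{-1}N$.

Finally, \cite[Proposition~5.14]{Sk} is phrased with $\{g\in H^1(\Omega)^{m_1}:\gamma_0g=0\text{ on }\Gamma_0\}$ in place of $\mc C$. Our proofs cover this choice too. They use only that $\mc C$ is a subspace of $\ker\pi^{\Gamma_0}$ containing the restrictions of $\mc T^{m_1}$.
\end{remark}

\section{Port-Hamiltonian Systems}

In this section we obtain the boundary triple for \eqref{eq:pde} and then prove the generation theorem.

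\begin{definition}
Let $m:=m_1+m_2$ and $P_0=-P_0\herm\in\K^{m\times m}$. Let $\Ham\colon\Omega\to\K^{m\times m}$ be measurable and Hermitian with $c\id\le\Ham\le C\id$ almost everywhere, where $c,C>0$. The \emph{state space} $\XH$ is $L^2(\Omega)^m$ with the inner product $\ip{\Ham x,y}_{L^2}$. We write
\[
  \Pd:=\begin{bmatrix}0&\Ld\\ \Lh&0\end{bmatrix},
\]
so that \eqref{eq:pde} reads $\dot x=(\Pd+P_0)\Ham x$.
\end{definition}

We have dropped the customary factor $\frac12$ in the energy. It would only rescale the left side of \eqref{eq:triple}.

\begin{theorem}\label{th:triple}
The operator $(\Pd+P_0)\Ham$ with domain $\Ham^{-1}\big(\HLh[\Gamma_0]\times\HL\big)$ is the adjoint of a closed, densely defined, skew-symmetric operator $A_0$ on $\XH$. For $\Ham x=(g,f)$ put
\[
  B_1x:=Qg,\qquad B_2x:=Nf.
\]
Then $(\V,B_1,B_2)$ is a boundary triple for $A_0^*$.
\end{theorem}

\begin{proof}
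Call the operator $D$. It is densely defined, and it is closed because $\HLh[\Gamma_0]\times\HL$ is complete in the graph norm of $\Pd$. If $\Ham x=(g,f)$ and $\Ham y=(g',f')$ lie in $\HLh\times\HL$, then the terms with $P_0$ cancel in
\begin{equation}\label{eq:block}
  \ip{(\Pd+P_0)\Ham x,y}_{\XH}+\ip{x,(\Pd+P_0)\Ham y}_{\XH}
  =b(f,g')+\overline{b(f',g)}.
\end{equation}

Let $y\in\dom D^*$ and $\Ham y=(g',f')$. Testing with $\Ham x\in\mc D(\Omega)^m$ gives $D^*y=-(\Pd+P_0)\Ham y$ as distributions. So \eqref{eq:block} applies, and its left side vanishes for all $x\in\dom D$. Taking $g=0$ yields $b(\cdot,g')=0$, whence $g'\in\HLh[0]$ by Lemma~\ref{le:N}. Thus $D^*\subseteq-D$, and $A_0:=D^*$ has the stated properties.

For $x,y\in\dom D$, \eqref{eq:NQ} turns \eqref{eq:block} into \eqref{eq:triple}. The map $(B_1,B_2)$ is onto by Lemma~\ref{le:N}, since $g$ and $f$ can be chosen independently.
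\end{proof}

For $\Gamma_0=\emptyset$, Lemma~\ref{le:dense} shows that $A_0^*$ is the maximal operator. By Lemmas~\ref{le:triple} and~\ref{le:N}, $\dom A_0$ then consists of the $x$ with $b(\cdot,g)=0$ and $b(f,\cdot)=0$. This is the space $\Ham^{-1}(\ker\bar P_\nu)$ of \cite[Theorem~6.3]{Sk}.

\medskip
Now let $(\Bp,\Bz,\Bm)$ be any quasi Gelfand triple, and let $(\Bp,B_1,B_2)$ be any boundary triple for an operator $A_0^*$ on a Hilbert space $X$. Our $B_2$ is written $\Psi B_2$ in \cite{Sk}. By \eqref{eq:dictionary}, the states with both boundary values in the pivot space form the set
\[
  \mc Z:=\{x\in\dom A_0^*:B_1x\in\dom\iota,\ B_2x\in\ran\iota^*\},
\]
and these values are $\hat B_1x:=\iota B_1x$ and $\hat B_2x:=(\iota^*)^{-1}B_2x$. From \eqref{eq:triple} we get
\begin{equation}\label{eq:energy}
  \Re\ip{A_0^*x,x}=\Re\ip{\hat B_1x,\hat B_2x}_{\Bz}\quad\text{for } x\in\mc Z.
\end{equation}

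Let $\mc K$ be a Hilbert space and let $V_1,V_2\colon\Bz\to\mc K$ be bounded. After applying the unitary map $\Psi$ to the second variable, the operator $\big[V_1|_{\Bz\cap\Bp}\ \ V_2|_{\Bz\cap\Bm}\big]$ from $\Bp\times\Bm$ to $\mc K$ becomes
\[
  W\colon\dom\iota\times\ran\iota^*\subseteq\Bp\times\Bp\to\mc K,
  \qquad W(\phi,\iota^*q):=V_1\iota\phi+V_2q.
\]
So the first assertion below is exactly \cite[Theorem~6.8]{Sk}.

\begin{theorem}\label{th:main}
Assume that
\begin{enumerate}
  \item $W$ is closed,
  \item $\Re\ip{p,q}\le0$ for all $p,q\in\Bz$ with $V_1p+V_2q=0$,
  \item $S:=V_1V_2^*+V_2V_1^*\ge0$.
\end{enumerate}
Then the restriction $A$ of $A_0^*$ to $\{x\in\mc Z:V_1\hat B_1x+V_2\hat B_2x=0\}$ generates a contraction semigroup. Moreover, the operator
\[
  F\colon\mc Z\subseteq X\to X\times\mc K,\qquad
  Fx:=\big(x-A_0^*x,\ V_1\hat B_1x+V_2\hat B_2x\big),
\]
is closed, and it is onto if $S\ge\delta\id$ for some $\delta>0$.
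\end{theorem}

\begin{proof}
Both $A$ and $F$ are densely defined, as their domains contain $\ker B=\dom A_0$. By (ii) and \eqref{eq:energy}, $A$ is dissipative. For the first assertion it remains to show that $\id-A$ is onto, that is, $X\times\{0\}\subseteq\ran F$.

\medskip\noindent
\emph{Step 1. $F$ is closed.}
Let $x_j\to x$ and $Fx_j\to(w,u)$. Since $A_0^*$ is closed, $x\in\dom A_0^*$ and $x-A_0^*x=w$. By Lemma~\ref{le:triple}, $(Bx_j,WBx_j)\to(Bx,u)$ weakly. By (i) the graph of $W$ is a closed subspace, hence weakly closed. So $x\in\mc Z$ and $Fx=(w,u)$.

\medskip\noindent
\emph{Step 2. An estimate for $F^*$.}
Let $y=F^*(z,k)$, which means
\[
  \ip{x-A_0^*x,z}+\ip{WBx,k}=\ip{x,y}\quad\text{for all } x\in\mc Z.
\]
For $x\in\dom A_0$ this reads $\ip{A_0x,z}=\ip{x,y-z}$. Hence $z\in\dom A_0^*$ and $y=z+A_0^*z$. Inserting this and using \eqref{eq:triple}, we get $\ip{WBx,k}=\ip{B_1x,B_2z}+\ip{B_2x,B_1z}$ for all $x\in\mc Z$. As $B$ is onto, it follows that
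\[
  \ip{\iota\phi,V_1^*k}+\ip{q,V_2^*k}=\ip{\phi,B_2z}+\ip{\iota^*q,B_1z}
  \quad\text{for all }\phi\in\dom\iota,\ q\in\dom\iota^*.
\]
The choice $q=0$ gives $\iota^*V_1^*k=B_2z$. The choice $\phi=0$ gives $\iota B_1z=V_2^*k$, because $\iota^{**}=\iota$. Thus $z\in\mc Z$ with $\hat B_1z=V_2^*k$ and $\hat B_2z=V_1^*k$, and \eqref{eq:energy} yields
\[
  \Re\ip{y,z}=\norm{z}^2+\tfrac12\ip{Sk,k}.
\]
By (iii) we conclude that
\begin{equation}\label{eq:apriori}
  \norm{z}\le\norm{F^*(z,k)}\quad\text{and}\quad\ip{Sk,k}\le2\norm{F^*(z,k)}^2.
\end{equation}

\medskip\noindent
\emph{Step 3. Solving $Fx=(w,u)$.}
Let $w\in X$. Let $u=0$, or let $u\in\mc K$ be arbitrary if $S\ge\delta\id$. By \eqref{eq:apriori},
\[
  F^*(z,k)\mapsto\ip{w,z}+\ip{u,k}
\]
is a well-defined, bounded antilinear functional on $\ran F^*$. The Riesz representation theorem provides $x\in X$ with $\ip{x,F^*(z,k)}=\ip{(w,u),(z,k)}$ for all $(z,k)\in\dom F^*$. This says $F^{**}x=(w,u)$, and $F^{**}=F$ by Step~1.
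\end{proof}

The special case $\iota=\id$ gives the characterization of \cite[Theorem~2.5]{KZ}. For the triple of Theorem~\ref{th:triple} this is \cite[Corollary~6.7]{Sk}.

\begin{corollary}
Let $(\mc B,B_1,B_2)$ be a boundary triple for $A_0^*$. Let $W_1,W_2\colon\mc B\to\mc K$ be bounded, put $W_\pm:=W_1\pm W_2$, and assume $\ran W_-\subseteq\ran W_+$. For the restriction $A$ of $A_0^*$ to $\ker(W_1B_1+W_2B_2)$ the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
  \item $A$ generates a contraction semigroup.
  \item $A$ is dissipative.
  \item $W_+$ is injective and $W_1W_2^*+W_2W_1^*\ge0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $B$ is onto, (b) says that $\norm{p+q}\le\norm{p-q}$ whenever $W_+(p+q)+W_-(p-q)=0$. Taking $p=q$ shows that $W_+$ is then injective. So under (b) or (c) the operator $E:=W_+^{-1}W_-$ is everywhere defined and closed, hence bounded. Now (b) means $\norm{E}\le1$. The inequality in (c) means $\norm{E^*}\le1$, because $\ran W_+^*$ is dense and
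\[
  2(W_1W_2^*+W_2W_1^*)=W_+(\id-EE^*)W_+^*.
\]
Thus (b) and (c) are equivalent. Together they imply (a) by Theorem~\ref{th:main} with $\Bp=\Bz=\mc B$ and $\iota=\id$. Clearly (a) implies (b).
\end{proof}

\begin{example}\label{ex:robin}
Let $M$ be bounded on $\Bz$ with $\Re\ip{Mq,q}\ge\delta\norm{q}^2$ for some $\delta>0$, and take $V_1=\id$, $V_2=M$. Then (ii) of Theorem~\ref{th:main} holds and $S\ge2\delta\id$. For $u=W(\phi,\iota^*q)=\iota\phi+Mq$ we have
\[
  \delta\norm{q}^2\le\Re\ip{u-\iota\phi,q}\le\norm{u}\norm{q}+\norm{\phi}\norm{\iota^*q}.
\]
If $\phi_j$, $\iota^*q_j$ and $u_j$ converge, this estimate applied to differences shows that $q_j$ converges. Then so does $\iota\phi_j=u_j-Mq_j$. As $\iota$ and $\iota^*$ are closed, (i) holds as well.
\end{example}

\section{Port-Hamiltonian Systems as Boundary Control Systems}

We return to the triples of Proposition~\ref{pr:pivot} and Theorem~\ref{th:triple} and add an input $u=Gx$ and an output $y=Kx$. Let $T$ be a bounded bijection from $L^2_\pi(\Gamma_1)$ onto a Hilbert space $\mc U$, and define on $\mc Z$
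\[
  G:=\tfrac{1}{\sqrt2}\big(T\hat B_1+(T^*)^{-1}\hat B_2\big),\qquad
  K:=\tfrac{1}{\sqrt2}\big(T\hat B_1-(T^*)^{-1}\hat B_2\big).
\]

\begin{proposition}\label{pr:scattering}
The operators $G$, $A_0^*|_{\mc Z}$ and $K$ form a scattering energy preserving boundary control system. That is, $(G,A_0^*|_{\mc Z},K)$ is closed from $\XH$ to $\mc U\times\XH\times\mc U$, $G$ is onto, $A_0^*|_{\ker G}$ generates a contraction semigroup, and
\begin{equation}\label{eq:balance}
  2\Re\ip{A_0^*x,x}_{\XH}=\norm{Gx}^2-\norm{Kx}^2\quad\text{for } x\in\mc Z.
\end{equation}
\end{proposition}

\begin{proof}
Expanding the squares turns \eqref{eq:balance} into \eqref{eq:energy}. We have $\sqrt2\,T^{-1}G=\hat B_1+M\hat B_2$ with $M=(T^*T)^{-1}$. By Example~\ref{ex:robin} and Theorem~\ref{th:main}, $A_0^*|_{\ker G}$ is a generator, $G$ is onto and $(G,A_0^*|_{\mc Z})$ is closed. By \eqref{eq:balance}, $K$ is bounded in the graph norm of this pair, so adding $K$ preserves closedness.
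\end{proof}

If $R$ is a bounded, strictly positive operator on $\mc U$, then renorming $\mc U$ by $\norm{R^{-1/2}\cdot}$ replaces $(T^*)^{-1}$ by $R(T^*)^{-1}$. So the weighted version \cite[Proposition~7.5]{Sk} is included.

\begin{example}[Maxwell equations]
Let $n=3$, $P_0=0$ and $\Ld=\rot$, so that $\Lh=-\rot$ and $L_\nu f=\nu\times f$. Then $L^2_\pi(\Gamma_1)$ consists of the tangential fields on $\Gamma_1$. With $\Ham x=(\mathbf E,\mathbf H)$ and $T=\id$, Proposition~\ref{pr:scattering} applies to Maxwell's equations with a perfect conductor on $\Gamma_0$ and with
\[
  \sqrt2\,u=(\nu\times\mathbf E)\times\nu+\nu\times\mathbf H,\qquad
  \sqrt2\,y=(\nu\times\mathbf E)\times\nu-\nu\times\mathbf H
  \quad\text{on }\Gamma_1.
\]
\end{example}

\end{document}
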